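# LOCAL BAYESIAN INFERENCE VIA MIXTURES OF NORMALIZED RANDOM MEASURES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Normalized random measures entered Bayesian nonparametrics as substitutes for the Dirichlet process, above all as mixing measures in density estimation. We show that the substitution changes what the posterior learns at a point, and does so by a power of the sample size. For location-scale mixtures of normals on $\mathbb R^d$ there is a dichotomy. If the Lévy density behaves like $1/s$ at the origin, the posterior is spatially adaptive. With a suitable fixed base measure, its error at all points simultaneously is that of the ideal local bandwidth, up to a factor $n^{o(1)}$, however irregular the true density is elsewhere. With the same base measure, the two-parameter Poisson–Dirichlet, normalized stable and normalized generalized gamma mixtures of every positive index are not spatially adaptive: roughness in one region creates bias in another. On Hölder classes of order $\beta<d$ they miss the minimax pointwise rate by a polynomial factor. Both results come from comparing configurations of the underlying Poisson random measure.

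*AMS subject classifications.* Primary 62G07, 62G20; secondary 62F15, 60G57.

*Keywords and phrases.* Bayesian nonparametrics, mixture models, Poisson random measure, posterior contraction, spatial adaptation, stable law.

## 1. Introduction

Since Lo (1984) and Escobar and West (1995), the main statistical use of the Dirichlet process has been as the mixing measure in a mixture of normals. Normalized random measures (NRMs), which go back to Kingman (1975) and Regazzini, Lijoi and Prünster (2003), supply many alternatives. James, Lijoi and Prünster (2005) described their posterior distributions through a latent variable and showed how to use them in mixtures. This raises the question of what is gained or lost when the gamma Lévy measure is replaced by another one.

For observations drawn directly from the random measure much is known. Priors built on the stable law are typically inconsistent at continuous distributions [James (2008), De Blasi, Lijoi and Prünster (2013)] and can be biased at discrete ones [Franssen and van der Vaart (2022)]. For mixtures, the results on density estimation suggest that the choice matters little. Dirichlet location mixtures attain nearly minimax global rates [Ghosal and van der Vaart (2007), Shen, Tokdar and Ghosal (2013)], and Scricciolo (2014) gives results of the same kind for Pitman–Yor and normalized inverse Gaussian mixtures. Canale and De Blasi (2017) obtain Hellinger rates for Dirichlet location-scale mixtures and leave the other priors open.

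A global loss, however, does not test the reason for giving each component its own scale, which is to let the amount of smoothing vary from place to place. Local losses are harder, since the usual testing argument does not give sharp rates for them; see Giné and Nickl (2011), Castillo (2014) and Hoffmann, Rousseau and Schmidt-Hieber (2015). Under global smoothness assumptions, Scricciolo (2014, 2016) obtains supremum-norm rates for mixtures with a common bandwidth, and Naulet (2022) does so for wavelet priors. Ročková and Rousseau (2024), working in white noise and regression, prove that tree and spike-and-slab priors adapt to local smoothness and that hierarchical Gaussian priors do not.

Here we settle the corresponding question for the two principal classes of NRM mixtures. For NRMs of stable type we prove a polynomial lower bound on the error at a point, caused by roughness of the density far from that point. For NRMs of gamma type we prove an oracle inequality at all points simultaneously, with no global smoothness assumption. We first describe the models.

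### 1.1 Preliminaries

Let $\theta=(m,\sigma)\in\Theta=\mathbb R^d\times(0,\infty)$. Write $\phi_\sigma$ for the $N(0,\sigma^2I)$ density and $\phi_\theta=\phi_\sigma(\cdot-m)$. For a measure $G$ on $\Theta$, let $|G|$ be its mass and $f_G=\int\phi_\theta\,G(d\theta)$.

Let $N$ be a Poisson random measure on $(0,\infty)\times\Theta$ with intensity $\nu$ and law $\mathbb P$. We identify a set of points $(s,\theta)$ with the measure that puts mass $s$ at each $\theta$. Thus $N$ defines a measure $\mu$. Put
$$T=|\mu|,\qquad P=\mu/T,\qquad f=f_P .$$
In the Bayesian model, the latent sample $\theta_1,\dots,\theta_n$ is i.i.d. $P$ given $P$, and $X_i$ has density $\phi_{\theta_i}$. The posterior is denoted by $\Pi(\cdot\mid\mathbf X)$. Throughout, $c$ and $C$ are positive constants that may change from line to line, and $L=\log n$.

Given a probability measure $H$ on $\Theta$, we distinguish two cases.

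(i) $P$ is of **stable type** if $\nu(ds,d\theta)=s^{-1-\alpha}ds\,H(d\theta)$ with $0<\alpha<1$, and the law of $N$ is reweighted in proportion to $\zeta(T)=T^{-q}e^{-bT}$, where $q>-\alpha$ and $b\ge0$.

(ii) $P$ is of **gamma type** if $\nu(ds,d\theta)=s^{-1}k(s,\theta)\,ds\,H(d\theta)$, where $ce^{-Cs}\le k\le C$ and $s\mapsto e^{bs}k(s,\theta)$ is nonincreasing for some $b>0$.

The following conditions on $H$ will be used.

**(H1)** There is a nonincreasing $\omega:(0,\infty)\to[1,\infty)$, with $\omega(\sigma/2)\le C\omega(\sigma)$ and with $\omega(\sigma)\ge c\log^2(1/\sigma)$ for $\sigma<1$, such that $\int e^{4\omega(\sigma)}dH<\infty$ and $H$ has a density at least $c\exp\{-C\omega(\sigma)(1+|m|+\sigma)^C\}$.

**(H2)** As $\sigma\to0$, $\omega(\sigma)=\sigma^{-o(1)}$, and for each $\eta>0$ the ratio $\omega(\sigma^{1+\eta})/\omega(\sigma)$ grows faster than every power of $\log(1/\sigma)$.

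**(H3)** $H(|m|+\sigma>t)\le C\exp(-t^c)$.

Section 3 gives an $H$ satisfying all three. The data are in fact i.i.d. from a density $f_0$ such that, for some $M\ge1$,
$$\int_{|z|>t}f_0(z)\,dz\le M\exp(-t^{1/M}),\qquad t>0. \tag{1.1}$$
An event holds *with high posterior probability* if the expectation under $f_0$ of its posterior probability tends to one.

We need two known facts. The first is the Mecke equation [Last and Penrose (2017, Theorem 4.4)]. With $\lambda=\sum_{j\ge0}\nu^{\otimes j}/j!$ regarded as a measure on finite sets, and $\Phi\ge0$,
$$\mathbb E\sum_{D\subset N\text{ finite}}\Phi(N\setminus D,D)=\mathbb E\int\Phi(N,D)\,\lambda(dD). \tag{1.2}$$
The same holds for ordered $j$-tuples with $\nu^{\otimes j}$ in place of $\lambda$.

The second is Theorem 2.1 of James, Lijoi and Prünster (2005), stated here for case (ii). Let $U_n=\Gamma_n/T$, where $\Gamma_n$ is an independent gamma variable of shape $n$. Let the latent sample have distinct values $Y_j$ with multiplicities $e_j$. Given this sample, $U_n$ has density proportional to
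$$u^{n-1}e^{-\psi(u)}\prod_j\int_0^\infty s^{e_j-1}e^{-us}k(s,Y_j)\,ds,\qquad \psi(u)=\int(1-e^{-us})\,d\nu. \tag{1.3}$$
Given also $U_n=u$, $N$ consists of a Poisson random measure with intensity $e^{-us}\nu$ and one further point at each $Y_j$.

## 2. Posterior Analysis

### 2.1 NRMs of stable type

In the first theorem $\beta$ is the smoothness near the point of interest and $\gamma$ is the smoothness elsewhere.

**Theorem 2.1.** *Let $P$ be of stable type and assume (H1)–(H3). Let $0<\gamma\le\beta$ satisfy $2\gamma\beta<d(\beta+d)$, or equivalently*
$$\rho:=\frac{2\gamma}{2\gamma+d}\cdot\frac{\beta}{\beta+d}<\frac{\beta}{2\beta+d}.$$
*For every $\eta_0>0$ there are densities $f_0=f_{0,n}$, bounded in $C^\gamma(\mathbb R^d)$ and in $C^\beta(B(0,1))$ and satisfying (1.1) with a fixed $M$, such that with high posterior probability*
$$f(0)-f_0(0)>n^{-\rho-\eta_0}.$$

The minimax rate at a point of smoothness $\beta$ is $n^{-\beta/(2\beta+d)}$. For $\gamma=\beta$ the hypothesis reads $\beta<d$, so the failure already occurs on ordinary Hölder balls. For $d=1$ and $\beta=\gamma=1/2$, the exponent $1/4$ falls to at most $1/6$. As $\gamma\to0$ the exponent $\rho$ tends to zero, however smooth the density is near the origin.

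**Remark 1.** The mechanism is as follows. Suppose that fitting a rough region takes $K$ narrow components. Dividing their unnormalized weights by $4$ multiplies their stable intensity by $4^{\alpha K}$, and leaves more relative mass to the infinitely many small atoms. The prior therefore rewards a broad background of small atoms by a factor exponential in $K$. This reward is large enough to make the posterior fill in a dip of $f_0$ that the data show clearly. It is absent when $\alpha=0$.

### 2.2 NRMs of gamma type

Put $v_n(r)=\omega(r)/(nr^d)$. Call a triple $(x,r,a)$ **admissible** for $f_0$ if $|x|\le M$, $r\le n^{-1/M}$, $v_n(r)\le a\le M$, and some polynomial $p$ of degree at most $M$ satisfies
$$a\le p\le Ma,\qquad (f_0-p)^2\le Ma\,v_n(r)\qquad\text{on }B(x,r). \tag{2.1}$$
Up to the factor $\omega(r)$, this says that squared bias does not exceed variance at bandwidth $r$. The largest such $r$ is the ideal local bandwidth, in the spirit of Lepski, Mammen and Spokoiny (1997).

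**Theorem 2.2.** *Let $P$ be of gamma type and assume (H1). For every $M$ there is $C$ such that, uniformly over densities satisfying (1.1), the following hold with high posterior probability, simultaneously for all admissible $(x,r,a)$.*

*(i)* $\displaystyle\int_{B(x,\,r/L^C)}(\sqrt f-\sqrt{f_0})^2\le L^C\omega(r)/n$.

*(ii) For every $r_*\in[n^{-2},r]$ with $\omega(r_*)\ge L^C\omega(r)$,*
$$|f(x)-f_0(x)|\le L^C(r/r_*)^d\sqrt{a\,v_n(r)}.$$

Say that $f_0$ has *smoothness $\beta$ at $x$* if $|f_0(z)-p_x(z-x)|\le M|z-x|^\beta$ for $|z-x|\le1/M$, where $p_x$ is a polynomial of degree less than $\beta$ with coefficients bounded by $M$.

**Corollary 2.1.** *Let $P$ be of gamma type, assume (H1) and (H2), and let $\eta>0$. Uniformly over densities satisfying (1.1), with high posterior probability,*
$$|f(x)-f_0(x)|\le n^{-\beta/(2\beta+d)+\eta}$$
*simultaneously for all $|x|\le M$ and $\beta\in[1/M,M]$ such that $f_0$ has smoothness $\beta$ at $x$ and either $f_0(x)\ge1/M$ or $\beta\le2$.*

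Theorem 2.1 and Corollary 2.1 together give the following.

**Corollary 2.2.** *Assume (H1)–(H3). Let $P$ be a two-parameter Poisson–Dirichlet or normalized generalized gamma process with index $\alpha\in[0,1)$. Let $\beta<d$ and $\beta\le2$. The posterior of $f(0)$ contracts at rate $n^{-\beta/(2\beta+d)+\eta}$ for every $\eta>0$, uniformly on every $C^\beta$-bounded class satisfying (1.1), if and only if $\alpha=0$.*

**Remark 2.** Theorem 2.1 is a minimax statement, and its densities depend on $n$. We do not claim that $\rho$ is the exact exponent, nor that the factor $n^\eta$ in Corollary 2.1 can be made logarithmic. The kernels are isotropic, which is no restriction when $d=1$.

## 3. Illustrative Examples

### 3.1 Lévy measures

The stable type contains the normalized stable process ($q=b=0$), the two-parameter Poisson–Dirichlet process ($b=0$) and the normalized generalized gamma process ($q=0$). The last is the normalized inverse Gaussian process when $\alpha=1/2$.

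The gamma type contains the Dirichlet process. It also contains the generalized gamma convolution NRMs of James, Lijoi and Prünster (2005, Section 7) whose Thorin measure $\mathcal U$ is finite and supported away from zero, since then $k(s)\propto\int e^{-sv}\mathcal U(dv)$. Non-homogeneous intensities are allowed.

### 3.2 Base measures

Let $\omega(\sigma)=\exp\sqrt{\log^+(1/\sigma)}$. Take $m$ standard normal and, independently, $\sigma$ with density proportional to $e^{-\sigma-5\omega(\sigma)}$. Then (H1)–(H3) hold, and the prior depends on neither $n$ nor $\beta$.

For normal $m$ and log-normal $\sigma$, (H1) holds with $\omega(\sigma)\asymp\log^2(1/\sigma)$ near zero. Theorem 2.2(i) then loses only logarithmic factors.

For the usual normal and inverse gamma specifications, conjugate or independent, (H1) holds with $\omega(\sigma)\asymp\sigma^{-2}$ near zero. Take $r=n^{-1/(2\beta+d+2)}$ and $r_*=r/L^C$. Theorem 2.2(ii) gives the rate $L^Cn^{-\beta/(2\beta+d+2)}$ at every point of smoothness $\beta$ where $f_0\ge1/M$. This is a pointwise, spatially adaptive form of the Hellinger bound of Canale and De Blasi (2017).

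## 4. Appendix

Throughout, $n$ is large, $\varepsilon=n^{-10}$ and $\delta=n^{-2}$. Gaussian tails beyond $L/2$ standard deviations are smaller than any power of $\varepsilon$, and we use this without comment.

The **height** of a point $(s,\theta)$ is $s(1\vee\sigma^{-d})$. It bounds both the mass and the supremum of $s\phi_\theta$. For a finite set $D$ of points, put $\Omega(D)=\sum_D\omega(\sigma)$.

Several devices below are borrowed. Moment matching is used as in Ghosal and van der Vaart (2001), and the likelihood bounds follow Barron and Cover (1991) and Wong and Shen (1995). Comparing the posterior mass of a set with that of a modified set appears in Hoffmann, Rousseau and Schmidt-Hieber (2015).

### 4.1 Normal mixtures

We use the product formula
$$\phi_h(z-u)\phi_\sigma(z-m)=\phi_{\sqrt{h^2+\sigma^2}}(u-m)\,\phi_{\sigma_*}(z-m_*),\quad \sigma_*^2=\frac{\sigma^2h^2}{\sigma^2+h^2},\quad m_*=m+\frac{\sigma^2(u-m)}{\sigma^2+h^2}. \tag{4.1}$$
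Note also that projecting $m$ onto a ball can only increase $\phi_\theta$ on that ball.

Fix $C_1=C_1(d)$ large and $c_1=c_1(d)$ small. The **box** of $(s,\theta)$ is the set of $(s',\theta')$ with
$$\sigma'/\sigma\in[1+\delta,1+3\delta],\qquad |m'-m|\le\delta\sigma,\qquad s'-(1+C_1\delta)s\in[\delta,2\delta].$$
The **cell** with centre $(u,h)$ is $\{\theta:|m-u|_\infty\le c_1h,\ |\sigma-h|\le c_1h\}$. For $A\ge1$, the set $\{h\le\sigma\le h',\ |m-x|\le A\sigma\}$ is covered by $CA^d(1+\log(h'/h))$ cells.

**Lemma 4.1.**

*(i) Every point in the box of $(s,\theta)$ satisfies $s'\phi_{\theta'}\ge s\phi_\theta$. If $|m|+\sigma$ is at most a fixed power of $L$, the set of allowed $\theta'$ has $H$-measure at least $\exp\{-L^C\omega(\sigma)\}$.*

*(ii) If $G$ is carried by the cell with centre $(u,h)$, there is $G'$ with $f_{G'}\ge f_G$ and $|G'|\le(1+\varepsilon)|G|$. It has at most $CL^{d+1}$ atoms, each in the cell or at $(u,2h)$.*

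*(iii) If $|G|\le2$ and all its scales are at least $h\ge n^{-2}$, then on any ball of radius $r\ge h$ the function $f_G$ is within $\varepsilon$ of a polynomial of degree at most $(Lr/h)^2$.*

**Proof.** (i) We have
$$\sup\frac{\phi_\theta}{\phi_{\theta'}}=\Big(\frac{\sigma'}{\sigma}\Big)^d\exp\frac{|m-m'|^2}{2(\sigma'^2-\sigma^2)}\le1+C_1\delta.$$
The second claim follows from (H1).

(ii) Rescale so that $(u,h)=(0,1)$. The map $\theta\mapsto\phi_\theta(z)/\phi_2(z)$ is holomorphic and bounded, uniformly in $z\in\mathbb R^d$, on the polydisc of radius $3c_1$ about $(0,1)$. On the cell it is therefore within $\varepsilon/2$ of its Taylor polynomial of degree $\lceil CL\rceil$. By Carathéodory's theorem, some measure on the cell with at most $CL^{d+1}$ atoms has the same moments as $G$ up to that degree. Add mass $\varepsilon|G|$ at $(0,2)$.

(iii) By Fourier inversion, directional derivatives of $\phi_\sigma$ of order $j$ are at most $\sigma^{-d-j}j^{j/2}$. The Taylor remainder of order $j$ is thus at most $2h^{-d}\{er/(h\sqrt j)\}^j$. Take $j=\lceil(Lr/h)^2\rceil$. $\square$

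**Lemma 4.2.** *Let $n^{-2}\le h\le1$ and $B=B(x,r)$ with $h\le r\le n^{1/d}$. There is a countable family of functions $\bar g\ge0$, with weights $\pi(\bar g)$ of sum at most one, with the following property. Let $g=f_G+f_D+g_0$, where $|G|+|D|\le2$, $G$ has scales at least $h$, $D$ consists of at most $2n$ points with scales at most $h$, and $0\le g_0\le2n\varepsilon$. Then some $\bar g$ satisfies $\bar g\ge g$ on $B$, $\int_B(\bar g-g)\le C/n$ and*
$$\log\frac1{\pi(\bar g)}\le(Lr/h)^C+C\sum_{D:\ |m-x|\le r+Lh}\log(n/\sigma).$$
*Here $C$ depends only on $d$.*

**Proof.** The polynomials in Lemma 4.1(iii) are bounded by $3h^{-d}$ on $B$. They therefore have a uniform $\varepsilon$-net of cardinality $\exp\{(Lr/h)^C\}$. Choose $Q$ in this net within $2\varepsilon$ of $f_G$. The points of $D$ with $|m-x|>r+Lh$ contribute at most $\varepsilon$ on $B$.

Replace each other point of $D$ by a grid point in its box: $s'$ is a multiple of $\delta$, $\sigma'$ is a power of $1+\delta$, and $m'$ lies in a lattice of mesh $\delta\sigma'/(2\sqrt d)$. Let $\bar g$ be $(Q+n^{-8})_+$ plus the resulting normal components.

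For large $C$, the numbers $(\sigma'/n)^C$ sum to at most $1/2$ over all grid points that can occur. Take $\pi(\bar g)$ to be the product of these numbers over the chosen points, divided by twice the cardinality of the net. $\square$

### 4.2 Proof of Theorem 2.1

Fix a small $\eta>0$. Constants implied in exponents $O(\eta)$ do not depend on $\eta$. Put
$$\tau=n^{-\eta},\quad \xi=n^{\frac1{2\gamma+d}-\eta},\quad \Delta=n\xi^{-2\gamma},\quad y=(\xi^d/n)^{\frac\beta{\beta+d}},\quad K=\xi^d/L^{2d+1}.$$
Then $\Delta=\xi^dn^{\eta(2\gamma+d)}$ and $y=n^{-\rho-O(\eta)}$. The hypothesis also gives $\rho<\beta/(2\beta+d)<d/(2\gamma+d)$. Hence $(y\tau^d)^{-1}\le\xi^d$ for small $\eta$.

By (H3), choose a power $R$ of $L$ with $H(|m|+\sigma>R)\le e^{-L^2}$. Let
$$F=\{\theta:\sigma<2\tau\text{ or }|m|+\sigma>R\},\qquad B=B(0,4RL).$$
By (H1), $H(F)\le e^{-cL^2}$. The Cauchy–Schwarz inequality then gives
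$$\int_F(1\vee\sigma^{-d})e^{\omega(\sigma)}dH\le\varepsilon^3. \tag{4.2}$$
Write $\mathcal L(g)=\sum_i\log g(X_i)$ for a function $g$, and $\mathcal L(\mu)=\mathcal L(f_{\mu/|\mu|})$ for a measure $\mu$.

**Step 1. The true density.** Let $w$ be a smooth probability density with compact support disjoint from $B(0,2)$. Take smooth cutoffs with values in $[0,1]$ and bounded derivatives, as follows:

- $w_0(0)=1$, and $w_0$ is supported in $B(0,1)$;
- $w_1=1$ near a closed ball $B_0$, and $w\ge c$ on the support of $w_1$;
- $w_2=1$ on $B(0,2RL)$, and $w_2$ is supported in $B(0,3RL)$.

Let $W$ be the probability density proportional to $w+yw_2$, so that $W\ge y/2$ on $B(0,2RL)$. Define
$$f_1=\phi_\tau*W,\qquad f_2=f_1+\xi^{-\gamma}\phi_{1/\xi}*(w_1\cos\xi z_1),\qquad f_0(z)=c_nf_2(z)\{1-w_0(z/y^{1/\beta})\},$$
where $c_n$ normalizes. Thus $f_0$ has a small oscillation away from the origin and a narrow dip, with $f_0(0)=0$.

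Write $f_1$ as a mixture at scale $1/\xi$. Its mixing density is bounded below on the support of $w_1$. Hence $|f_2-f_1|\le C\xi^{-\gamma}f_1$, and $f_2-f_1/2$ is a positive mixture at scale $1/\xi$. Also $|\int f_2-1|\le\varepsilon$.

On $B(0,1)$, $f_2$ and its derivatives are $O(y)$. The required Hölder bounds follow, and
$$c_n=1+O(y^{1+d/\beta})=1+O(\xi^d/n).$$
Condition (1.1) holds for a large fixed $M$, because $yw_2$ has mass at most $n^{-c}$ and its radius is a power of $L$.

We have $\mathcal L(f_0)-\mathcal L(f_2)\le C\xi^d$ and $\int f_0^2/f_1\le1+C\Delta/n$. By Markov's inequality and $f_0\le2f_1$, with probability tending to one,
$$X_i\in B\ \text{ and }\ f_1(X_i)\ge n^{-2}\ \text{ for all }i,\qquad \mathcal L(f_0)-\mathcal L(f_1)\le C\Delta. \tag{4.3}$$
We work on this event.

**Step 2. Building a prescribed mixture on a random background.** Let $|G|\le1$. Suppose $G$ is carried by $J_0\le L^C\xi^d$ cells with $\sigma\ge1/n$ and $|m|+\sigma\le L^C$. Let $0<\kappa\le1$, $0<t\le n^2$, and $J=\lceil L^C(J_0+\tau^{-d})\rceil$ with $C$ large.

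Consider a configuration $\tilde\mu$ and $J$ further points, and let $\mu''$ be their union. We impose the conditions
$$\begin{gathered}f_{\mu''}\ge t(f_G+\kappa f_1),\qquad |\mu''|\le t(|G|+\kappa+1/n),\\ \text{each further point has weight at least }t\delta,\qquad \tilde\mu\text{ has total height at most }t\varepsilon^2\text{ on }F.\end{gathered} \tag{4.4}$$
We claim that (4.4) holds on a set of $\mathbb P\otimes\nu^{\otimes J}$-measure at least
$$\mathbb P(T\le t\kappa y\tau^d/2)\,\exp(-Jn^{o(1)}). \tag{4.5}$$

Suppose $|\tilde\mu|\le t\kappa y\tau^d/2$. Given the weights, the labels $\theta$ are i.i.d. $H$. So, by (4.2), the last condition in (4.4) has conditional probability at least $1/2$.

The mixture given by $\tilde\mu|_{F^c}/t$ can be written as $\phi_\tau*\tilde W$. Here $\tilde W\le\kappa y/2$, and $\tilde W$ has mass at most $\varepsilon$ outside $B(0,2RL)$. Add to it the mixing density $(\kappa W-\tilde W)_+$ at scale $\tau$. The result is a mixture that dominates $\kappa f_1$ and has mass at most $\kappa+\varepsilon$.

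Apply Lemma 4.1(ii) to this added measure and to $G$, and pad the result to $J$ atoms with zero weights. Move each atom anywhere in its box, and multiply the weights by $t$. Since $J=o(n)$, this gives (4.4). By Lemma 4.1(i) and (H2), each rescaled box has $\nu$-measure at least $ct^{-\alpha}\delta\exp(-n^{o(1)})$. This proves (4.5).

**Step 3. Typical posterior draws.** Apply Step 2 with $\kappa=1/2$ and $t=4/(y\tau^d)\le4\xi^d$. For $G$ take the mixing measure of $f_2-f_1/2$, with its locations projected onto $B$. Then (4.4) implies $f\ge f_2/(1+2/n)$ on $B$ and $t/2\le T\le2t$.

A given configuration arises from at most $(2n^2)^J$ choices of the further points. By (1.2), the prior probability that $f\ge f_2/(1+2/n)$ on $B$ is therefore at least $\exp(-\xi^dn^{o(1)})$. Consequently,
$$\int e^{\mathcal L(f)-\mathcal L(f_0)}d\Pi\ge e^{-\Delta/L^3}. \tag{4.6}$$

Let $S=S(\mu)$ be the set of points with $\theta\in F$ and height at least $\varepsilon T$. With high posterior probability:

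(a) $\mathcal L(f)-\mathcal L(f_0)\ge-\Delta/L^2$;

(b) $\Omega(S)\le\Delta/L^2$;

(c) the other points with $\theta\in F$ have total height at most $2n\varepsilon T$;

(d) $T\le n^2$.

Property (a) is immediate from (4.6). For (b), condition on the normalized weights $p_j$. By (4.2), the prior expectation of $e^{\Omega(S)}$ is at most $\prod_j(1+p_j\varepsilon^2)\le2$. Now use (4.6) and Fubini's theorem.

For (c), condition on the latent sample. At most $n$ atoms are sampled. The labels of the others remain i.i.d. $H$ and independent of the weights, so (4.2) applies to them.

For (d), first let $b=0$, and condition on a latent sample with $j\ge1$ distinct values. By the gamma identity [James, Lijoi and Prünster (2005, Proposition 8.2)], $\Gamma_{n+q}/T$ has density proportional to $u^{q+\alpha j-1}e^{-cu^\alpha}$. This gives (d), uniformly in $j$. The factor $e^{-bT}$ only makes the conditional law of $T$ stochastically smaller.

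Now use Lemma 4.2 on $B$ with $h=2\tau$. The expectation of $\prod_i(\bar g\mathbf 1_B/f_0)^{1/2}(X_i)$ is $(\int_B\sqrt{\bar gf_0})^n$. Hence, outside an event of probability $1/n$, every $\bar g$ satisfies
$$\mathcal L(\bar g)-\mathcal L(f_0)\le-n\int_B(\sqrt{\bar g}-\sqrt{f_0})^2+n\Big(\int_B\bar g-1\Big)+2\log\frac n{\pi(\bar g)}.$$
By (b) and (c), the function $\bar g$ associated with $f$ has $\log(1/\pi)\le n^{O(\eta)}+C\Delta/L$. For small $\eta$, together with (a) and (4.3), we obtain
$$\mathcal L(f)-\mathcal L(f_1)\le C\Delta,\qquad \int_B|f-f_0|\le C\sqrt{\Delta/(nL)}=o(\xi^{-\gamma}). \tag{4.7}$$

**Step 4. Properties (c) and (4.7) force $\#S\ge K$.** Suppose $\#S<K$. Let $V$ be the set of points of $B_0$ at distance at least $2L^2/\xi$ from all the locations in $S$. Then $V$ has at least half the volume of $B_0$. Put
$$\chi(z)=\cos(\xi z_1)\,(\mathbf 1_V*\phi_{L/\xi})(z).$$
If $\sigma\ge L/\xi$, then (4.1) gives $|\int\chi\phi_\theta|\le e^{-L^2/4}$. For a point of $S$ with $\sigma<L/\xi$, its distance from $V$ gives $|\int\chi\phi_\theta|\le\varepsilon$. All remaining points are covered by (c). Thus $\int\chi f$ and $\int\chi f_1$ are $O(n\varepsilon)$.

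Near $B_0$, however, $f_2-f_1=e^{-1/2}\xi^{-\gamma}\cos\xi z_1+O(\varepsilon)$. Also $\int|f_0-f_2|=O(\xi^d/n)=o(\xi^{-\gamma})$. Hence $\int\chi f_0\ge c\xi^{-\gamma}$. Since $|\chi|\le1$ everywhere and $|\chi|\le\varepsilon$ outside $B$, this contradicts (4.7).

**Step 5. The comparison.** Put $\kappa=K/(L\Delta)$ and $t_n=c_2\kappa y\tau^d$, with $c_2$ a small constant. Then $\kappa=n^{-O(\eta)}$ and $t_n=n^{-\rho-O(\eta)}$. Let $E$ be the set of $\mu$ that satisfy (c), (d), (4.7), $K\le\#S<\infty$ and $f(0)\le t_n$. It suffices to show that $\Pi(E\mid\mathbf X)\to0$.

Let $E_i$ be the part of $E$ where $2^{i-1}<T\le2^i$, for $i\in\mathbb Z$. By (1.2),
$$\int_Ee^{\mathcal L}\zeta\,d\mathbb P=\sum_i\int_{\#S\ge K}I_i(S)\,\lambda(dS).$$
Here $I_i(S)$ is the $\mathbb P$-integral of $e^{\mathcal L(\mu)}\zeta(|\mu|)$ over those $\tilde\mu$ for which $\mu=S\cup\tilde\mu$ lies in $E_i$ and $S(\mu)=S$.

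Fix $S$ and $i$ for which such $\mu$ exist. Among them choose $\mu^\circ$ with $\mathcal L$ within $1$ of the supremum. Let $T^\circ$ be its mass and $f^\circ$ its normalized mixture.

Let $A=\{|m|\le1,\ 1\le\sigma\le2\}$. The condition $f(0)\le t_n$ forces $\tilde\mu(A)\le Ct_n2^i$. By stability, $\tilde\mu(A)$ has the law of $H(A)^{1/\alpha}T$. Therefore
$$I_i(S)\le e^{\mathcal L(\mu^\circ)+1}\,\mathbb P(T\le Ct_n2^i)\sup_{(2^{i-1},2^i]}\zeta. \tag{4.8}$$

Apply Step 2 with $G=\mu^\circ|_{F^c}/T^\circ$ and $t=T^\circ/4$. We may use the same $J=n^{O(\eta)}$ for all $S$ and $i$. For small $c_2$, the probability in (4.5) is at least the one in (4.8).

Let $S/4$ be $S$ with its weights divided by $4$, and put $\mu'=(S/4)\cup\mu''$. Under (4.4),
$$f_{\mu'}\ge t(f^\circ-2n\varepsilon+\kappa f_1),\qquad |\mu'|\le t(1+\kappa+1/n).$$
By (4.3), concavity of the logarithm and (4.7),
$$\mathcal L(\mu')\ge\mathcal L\Big(\frac{f^\circ+\kappa f_1}{1+\kappa}\Big)-C\ge\mathcal L(\mu^\circ)-CK/L.$$
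Moreover, with $S'=S/4$:

- $2^{i-4}\le|\mu'|\le2^{i-1}$;
- the $J$ further points have weights at least $2^{i-3}\delta$;
- $S'$ is exactly the set of points of $S'\cup\tilde\mu$ with $\theta\in F$ and height at least $2^{i-3}\varepsilon$.

Let $\Psi_i(S')$ be the $\mathbb P\otimes\nu^{\otimes J}$-integral of $e^{\mathcal L(\mu')}\zeta(|\mu'|)$ over the set defined by these three conditions. The first condition makes $\zeta(|\mu'|)$ at least a constant times the supremum in (4.8). Hence
$$I_i(S)\le\exp\{CK/L+Jn^{o(1)}\}\,\Psi_i(S/4).$$

A given $\mu'$ satisfies the three conditions for at most four values of $i$. For each of these, there are at most $(4n^2)^J$ choices of the further points, and they determine $S'$. So (1.2) gives
$$\sum_i\int\Psi_i\,d\lambda\le4(4n^2)^J\int e^{\mathcal L}\zeta\,d\mathbb P.$$
Finally, the image of $\lambda$ under $S\mapsto S/4$ is $4^{-\alpha\#S}\lambda$. Combining these facts,
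$$\Pi(E\mid\mathbf X)\le4^{-\alpha K}\exp\{CK/L+Jn^{o(1)}\}.$$
This tends to zero when $\eta$ is small. For small $\eta$ we also have $t_n\ge n^{-\rho-\eta_0}$. $\square$

### 4.3 An exchange inequality

From now on $P$ is of gamma type. Multiply all the weights of $N$ by $U_n/(n+1)$, keep the name $N$ for the result, and put $g=f_N$. Then $f=g/\int g$ and $\int g=\Gamma_n/(n+1)$.

The joint posterior of $U_n$ and the original measure is proportional to $u^{n-1}e^{-uT}\prod_if_\mu(X_i)\,d\mathbb P\,du$. Hence, given $t=(n+1)/U_n$, the posterior of the rescaled $N$ has density proportional to $e^{\ell(g)}$ with respect to the Poisson law of intensity $\nu_t$, where
$$\ell(g)=\sum_i\log g(X_i)-n\int g,\qquad \nu_t(ds,d\theta)=s^{-1}e^{-s}k(ts,\theta)\,ds\,H(d\theta).$$
Call a point **visible** if its height is at least $\varepsilon$. By (H1), uniformly in $t$,
$$\int_{\rm visible}e^{\omega}\,d\nu_t\le C\int e^{\omega}\{L+\log^+(1/\sigma)\}\,dH\le CL. \tag{4.9}$$

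The next result says that a posterior draw nearly maximizes a penalized likelihood against all finite modifications at once.

**Proposition 4.1.** *The following hold with posterior probability tending to one, uniformly in the data.*

*(i) We have $t\le L$ and $|\int g-1|\le L/\sqrt n$. At most $2n$ points are visible, and the others have total height at most $2n\varepsilon$.*

*(ii) Let $D$ be any set of visible points of $N$. Let $D'$ be any set of at most $n^2$ points with $s\le L$ and $|m|+\sigma\le2L^{2M}$. Then*
$$\ell(g-f_D+f_{D'})-\ell(g)+\Omega(D)\le L^C\{1+\Omega(D')\}. \tag{4.10}$$

**Proof.** (i) Condition on the latent sample. Since $e^{bs}k$ is nonincreasing, the $j$th integral in (1.3) is $(u+b)^{-e_j}$ times a nondecreasing function of $u$. Also $\psi'(u)\le C/(u+b)$. Thus (1.3) is $u^{n-1}(u+b)^{-n-C}$ times a nondecreasing function. It follows that $U_n$ stochastically dominates $b\Gamma_n/\Gamma'_C$, with independent gamma variables. This gives $t\le L$.

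The variable $\Gamma_n$ is independent of the data, which gives the bound on $\int g$. Apart from at most $n$ points, $N$ is conditionally Poisson with intensity at most $Cs^{-1}e^{-s}ds\,dH$. This part has on average at most $CL$ visible points, and its other points have expected total height at most $C\varepsilon$. Markov's inequality completes (i).

(ii) Fix $t$. Let $\lambda$ be built from $\nu_t$ restricted to visible points, and let $v(N)$ count the visible points. Define
$$Z(N)=\sum_{D}\int\frac{\exp\{\Omega(D)+\ell(g-f_D+f_{D'})-\ell(g)\}}{v((N\setminus D)\cup D')^{\#D'}}\,\lambda(dD'),$$
where $D$ ranges over sets of visible points of $N$ and $0^0=1$. Apply (1.2) to $D$, and then in the reverse direction to $D'$. Under the Poisson law,
$$\mathbb E[e^{\ell(g)}Z]=\exp\Big(\int_{\rm visible}e^\omega d\nu_t\Big)\,\mathbb E\Big[e^{\ell(g)}\sum_{D'\subset N\text{ visible}}v(N)^{-\#D'}\Big]\le e^{CL}\,\mathbb E e^{\ell(g)}.$$
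Here we used (4.9) and $(1+1/v)^v\le e$. So $Z\le ne^{CL}$ with conditional posterior probability at least $1-1/n$.

On this event and that of (i), take any $D$ and $D'$ as in the statement. Retain only the term $D$ in $Z$, and integrate only over the product of the boxes of the points of $D'$. These boxes consist of visible points. Since $t\le L$, each has $\nu_t$-measure at least $\exp\{-L^C\omega(\sigma)\}$. Moving a point into its box lowers $\ell$ by at most $1$, by Lemma 4.1(i). The factorial and the power of $v$ cost at most $CL$ per point in the exponent. This proves (4.10). $\square$

### 4.4 Proof of Theorem 2.2

By (1.1), we may assume that all the data lie in $B_n=B(0,L^{2M})$. We work on the events of Proposition 4.1.

First apply (4.10) with $D$ the set of all visible points and $D'$ a unit mass at $(0,1)$. The new value of $\ell$ is at least $-nL^C$. By (H1), $\ell(g)\le n\log\sup g\le Cn(1+\sqrt{\Omega(D)})$. Hence
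$$\Omega(\text{all visible points})\le Cn^2. \tag{4.11}$$

Fix an admissible triple $(x,r,a)$ and its polynomial $p$. Let $A$ be a power of $L$, to be chosen in Step 3. Put
$$J=\lceil AL^2\rceil,\qquad h=\frac r{8(J+1)L},\qquad R_j=4jLh.$$
Let $V_j$ be the sum of $\omega(\sigma)$ over the visible points with $\sigma\le h$ and $|m-x|\le R_j$. In Steps 1–3, constants written $C'$ may depend on the exponent of $A$, whereas those written $C$ do not.

For $1\le j\le J$, let $\chi_0=\mathbf 1_{B(x,R_j+2Lh)}*\phi_h$, and let $\chi$ be $(\chi_0-\varepsilon)/(1-2\varepsilon)$ truncated to $[0,1]$. Put $R'=R_j+3Lh$, so that $R'\le r/2$. Then $\chi=1$ on $B(x,R_j+Lh)$ and $\chi=0$ outside $B(x,R')$. Moreover,
$$|\chi-\chi_0|\le\varepsilon,\qquad \chi\le\frac{\chi_0}{1-2\varepsilon},\qquad 1-\chi\le\frac{1-\chi_0}{1-2\varepsilon}.$$
We compare $g$ with $g^*=(1-\chi)g+\chi p$.

**Step 1. Producing $g^*$ with few new atoms.** Say that $G$ *covers* a function $u$ with excess $e$ if $f_G\ge u$ on $B_n$ and $|G|\le\int u+e$. Put
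$$l(m)=\min\{1,\max(h,(|m-x|-R')/L)\}.$$
We cover $(1-\chi)\phi_\theta$ with excess $C\varepsilon$ in each of four exhaustive cases.

(a) *$\sigma\le l(m)$ and $|m-x|>R_{j+1}$.* Then $|m-x|\ge R'+L\sigma$, so $\int\chi\phi_\theta\le\varepsilon$. The atom $\theta$ itself is a cover.

(b) *$\sigma\le h$ and $|m-x|\le R_j$.* Wherever $\chi<1$, the distance from $m$ is at least $Lh$. Thus $(1-\chi)\phi_\theta\le\varepsilon\phi_{(m,2h)}$.

(c) *$\sigma\le h$ and $R_j<|m-x|\le R_{j+1}$.* Write
$$(1-\chi_0(z))\phi_\theta(z)=\int_{|u-x|>R_j+2Lh}\phi_h(z-u)\phi_\theta(z)\,du.$$
The part with $|u-m|>Lh$ is at most $\varepsilon\phi_{(m,2\sigma)}(z)$, as one sees by treating $|z-m|\le Lh/2$ and $|z-m|>Lh/2$ separately. By (4.1), the rest is a normal mixture. We obtain a cover carried by $\{|m'-m|\le L\sigma,\ \sigma/2\le\sigma'\le2\sigma\}$, hence by $CL^d$ cells.

(d) *$\sigma>l(m)$.* Let $m_u$ be Brownian motion started at $m$, and put $\sigma_u^2=\sigma^2-u$. Stop when $\sigma_u=l(m_u)$. For each $z$, the stopped process $\phi_{\sigma_u}(z-m_u)$ is a bounded martingale. So $\phi_\theta$ is exactly a mixture over the graph $\sigma=l(m)$, to whose points (a)–(c) apply. Project the resulting locations of scale $1$ onto $B_n$.

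To cover $\chi p$, let $\tilde p$ be the polynomial with $\tilde p*\phi_h=p$. By equivalence of norms on polynomials of degree at most $M$, we have $|\tilde p-p|\le C(h/r)^2a\le a/2$ on $B(x,r)$, and $|\tilde p(z)|\le Ca(1+|z-x|/r)^M$ everywhere. Hence $p_1=(\tilde p\mathbf 1_{B(x,r)})*\phi_h$ is a positive mixture with $|p_1-p|\le\varepsilon a$ on $B(x,r/2)$. By (4.1), $(1+4\varepsilon)\chi_0p_1$ is a mixture at scale $h/\sqrt2$ with locations in $B(x,r)$. It covers $\chi p$ with excess $C\varepsilon$.

Let $D$ consist of the visible points in cases (b)–(d). Add up their covers, with the corresponding weights, and the cover of $\chi p$. Apart from the covers of the points of $D$ in case (c), this measure is carried by
$$\{h/2\le\sigma\le1,\ |m-x|\le L^{C'}\sigma\}\cup\{\sigma=1,\ m\in B_n\},$$
hence by $L^{C'}$ cells. All its locations lie in $B_n$, and its mass is bounded. Lemma 4.1(ii) turns it into a set $D'$ that is allowed in (4.10) and satisfies
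$$\Omega(D')\le CL^{2d+1}(V_{j+1}-V_j)+L^{C'}\omega(r).$$

Now $g-f_D+f_{D'}\ge g^*$ on $B_n$, and its integral is at most $\int g^*+Cn\varepsilon$. Since $\Omega(D)\ge V_{j+1}$, (4.10) gives
$$\ell(g^*)-\ell(g)+V_{j+1}\le L^C(V_{j+1}-V_j)+L^{C'}\omega(r). \tag{4.12}$$

**Step 2. The gain in likelihood.** By concavity, $\ell(g^*)-\ell(g)\ge-\Lambda(g)$, where
$$\Lambda(g)=\sum_i\chi(X_i)\log\frac gp(X_i)-n\int\chi(g-p).$$
This is a local log-likelihood ratio in the sense of Hjort and Jones (1996).

For a fixed $\bar g$, put $u=\sqrt{\bar g/p}-1$. Since $(1+u)^\chi\le1+\chi u$,
$$\log E_{f_0}e^{\Lambda(\bar g)/2}\le n\int\chi\Big\{(f_0-p)u-\frac{pu^2}2\Big\}\le n\int\chi\frac{(f_0-p)^2}p-\frac n4\int\chi(\sqrt{\bar g}-\sqrt p)^2.$$
By (2.1), the first term on the right is at most $C\omega(r)$.

Apply Markov's inequality to the family of Lemma 4.2 on $B(x,R')$, and sum with the weights $\pi$. To pass from $\bar g$ to $g$, use $\Lambda(g)\le\Lambda(\bar g)+C$ and $(\sqrt{\bar g}-\sqrt g)^2\le\bar g-g$. For $\sigma\le h\le n^{-1/M}$, (H1) gives $\log(n/\sigma)\le C\omega(\sigma)/L$. Therefore, outside a set of data of probability $e^{-L^2}$, every $g$ satisfying Proposition 4.1(i) obeys
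$$\ell(g^*)-\ell(g)\ge\frac n4\int\chi(\sqrt g-\sqrt p)^2-\frac12V_{j+1}-L^{C'}\omega(r). \tag{4.13}$$

**Step 3. Removing the boundary term.** Choose $A=2L^C$, with the constant $C$ of (4.12). Combining (4.12) and (4.13), for all $j\le J$,
$$\frac n2\int_{B(x,R_j)}(\sqrt g-\sqrt p)^2+V_{j+1}\le A(V_{j+1}-V_j)+Q,\qquad Q=L^{C'}\omega(r).$$
In particular, $V_j\le(1-1/A)V_{j+1}+Q/A$. We iterate this inequality, as in the hole-filling argument of Widman (1971). By (4.11),
$$V_2\le Q+Cn^2e^{-(J-1)/A}\le2Q.$$
Returning to $j=1$, and enlarging $C$ now that $A$ is fixed, we get
$$n\int_{B(x,4Lh)}(\sqrt g-\sqrt p)^2+V_1\le L^C\omega(r). \tag{4.14}$$
Together with (2.1) and $|\int g-1|\le L/\sqrt n$, this proves (i) for the fixed triple.

**Step 4. The pointwise bound.** If $\omega(r_*)$ exceeds the right side of (4.14), then no visible point with $\sigma\le h_*:=\min(h,r_*)$ lies within $4Lh$ of $x$. Let $x'\in B(x,h)$. By Lemma 4.1(iii), on $B(x',h_*)$ the function $g-p$ is within $3n\varepsilon$ of a polynomial of degree at most $L^2$.

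A polynomial of degree $j$ on a ball of radius $h_*$ has gradient at most $j^2/h_*$ times its maximum modulus [Kellogg (1928)]. Its maximum modulus is therefore at most $Cj^{2d}$ times its average modulus. Also
$$|g-p|\le(\sqrt g-\sqrt p)^2+2\sqrt{Ma}\,|\sqrt g-\sqrt p|.$$
By (4.14), the Cauchy–Schwarz inequality and $v_n(r)\le a$,
$$|g(x')-p(x')|\le L^C(r/r_*)^d\sqrt{a\,v_n(r)}.$$
By (2.1) we may replace $p$ by $f_0$. Since $v_n(r)\ge1/n$ and $a\le M$, we may also replace $g$ by $f$. This proves (ii) throughout $B(x,h)$.

**Step 5. Uniformity.** Group the admissible triples by the cube of side $n^{-3}$ containing $x$, and by the integer parts of $\log_2r$ and $\log_2a$. There are at most $n^C$ groups. Apply Steps 1–4 to one nonrandom representative of each. The exceptional sets of data have total probability at most $n^CJe^{-L^2}$, which tends to zero. Since $h\ge n^{-2}$, the conclusions for a representative imply those for its whole group, with a larger $C$. $\square$

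### 4.5 Proof of Corollary 2.1

We apply Theorem 2.2 with a larger $M$. By (H2), we may take $r_*=r^{1+\eta'}$ for any fixed small $\eta'>0$, and $\omega(r)=n^{o(1)}$. It is therefore enough to find an admissible triple with $\sqrt{av_n(r)}\le n^{-\beta/(2\beta+d)+o(1)}$.

If $f_0(x)\ge1/M$, take $r=n^{-1/(2\beta+d)}$, $p=p_x(\cdot-x)$ and $a=f_0(x)/2$.

If $\beta\le2$, then $p_x$ is affine. With $c_3$ small, let $r$ solve
$$r^{2\beta}=\frac{c_3}{nr^d}\Big(f_0(x)+\frac1{nr^d}\Big).$$
Then $cn^{-1/(\beta+d)}\le r\le Cn^{-1/(2\beta+d)}$. Put $v=v_n(r)$. Nonnegativity of $f_0$ at distance $4r$ from $x$ gives $4r|\nabla p_x|\le f_0(x)+M(4r)^\beta$. Hence $r|\nabla p_x|\le(f_0(x)+v)/2$.

Take $p=p_x(\cdot-x)+2v$ and $a=(f_0(x)+3v)/2$. On $B(x,r)$ we have $a\le p\le3a$ and $|f_0-p|\le2v+Mr^\beta\le C\sqrt{av}$. The triple is thus admissible, and $\sqrt{av}\le C\omega(r)r^\beta$. $\square$
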